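\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Qcm}{\mathbb Q^{\mathrm{cm}}}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\hCob}{\widehat{\mathsf{Cob}}}
\newcommand{\Map}{\mathsf{Map}}
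\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\hMod}{\widehat{\mathrm{Mod}}}
\newcommand{\Gcm}{\Gamma^{\mathrm{cm}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bun}{Bun}

\title[A Galois action on the modular operad of 3-manifolds]{Nodal curves and a Galois action on the modular operad of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Compact oriented 3-manifolds, glued along boundary components, form a modular operad. This paper shows that the absolute Galois group of $\Q$ acts faithfully on a profinite completion of this operad, in its directed form, extending the Galois action on profinite mapping class groups. The construction reads handle attachments as nodal algebraic curves. Duality for cobordisms then implies that every Galois automorphism fixing the maximal CM field is itself a limit of three-dimensional cobordisms. As a consequence, the mapping class group representations of any $\ell$-adic three-dimensional topological field theory with a single vacuum extend to the arithmetic fundamental groups of the moduli stacks of curves over that field.
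\end{abstract}

\maketitle

\section*{Introduction}

Modular operads \cite{GK98} describe objects that can be glued to one another, and to themselves, along matching boundaries. In the coloured form of Joyal and Kock \cite{JK11}, whose monad and nerve were constructed by Raynor \cite{Ray21}, they include the connected part of the cobordism category in every dimension.

In dimension two, gluing has an arithmetic symmetry. Let $\Mod_g$ be the mapping class group of a closed surface of genus $g$. Its profinite completion $\hMod_g$ is the geometric fundamental group of the moduli stack $\M_g$ of curves, and so it carries an action of $\Gamma=\Gal(\Qb/\Q)$. Grothendieck \cite{Gro97} proposed to study $\Gamma$ through the compatibility of these actions with gluing. This programme was developed in \cite{Dri90,HLS00,NS00}, and recently in \cite{LNS26,Sch26}. Bonatto and Robertson \cite{BR26} have expressed it as a faithful action of $\Gamma$ on a profinite modular operad of surfaces.

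Three-manifolds are assembled from the same mapping class groups, but they are not algebraic objects. The aim of this work is to show that the Galois symmetry nevertheless extends to them, and that most of it becomes \emph{inner} when it does.

Fix, for each $g\geq0$, a smooth projective geometrically connected curve $X_g$ of genus $g$ over $\Q$, with $X_0=\PP^1$. Let $\hCob$ be the category whose objects are disjoint unions of the surfaces $X_g(\C)$, and whose morphisms are disjoint unions of \emph{profinite} connected oriented 3-cobordisms. These are obtained by completing the modular operad of 3-manifolds along its \emph{admissible} finite quotients, in which certain lens spaces are required to be invertible for connected sum (Definition \ref{defn: admissible}). The completion retains the finite quotients of fundamental groups and all Turaev--Viro invariants.

\begin{thm}[Theorem \ref{thm: action}]\label{intro: action}
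The group $\Gamma$ acts faithfully on $\hCob$ by continuous symmetric monoidal automorphisms $\Phi_\sigma$ that fix objects and preserve connectedness. For every $g$, the mapping cylinder map $\hMod_g\to\hCob(X_g,X_g)$ is equivariant.
\end{thm}

The action on the surface operad remains faithful modulo natural isomorphism \cite{BR26}. In dimension three the situation is very different. Let $\Qcm$ be the compositum of all CM fields, and put $\Gcm=\Gal(\Qb/\Qcm)$. Write $\Aut(X_g)$ for the group of invertible profinite cobordisms from $X_g$ to itself.

\begin{thm}[Theorem \ref{thm: inner}]\label{intro: inner}
There is a continuous homomorphism $\sigma\mapsto J_\sigma$ from $\Gcm$ to $\prod_g\Aut(X_g)$ such that $\Phi_\sigma$ is conjugation by $J_\sigma$, and $J_\sigma$ acts on the finite covers of each $X_g$ as $\sigma$ does. Hence mapping cylinders extend to homomorphisms
\[\pi_1^{\text{\'et}}(\M_g\otimes\Qcm,X_g)\longrightarrow\Aut(X_g).\]
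For $g\geq2$, these are injective on $\Gcm$.
\end{thm}

Thus the analogy between a Galois automorphism of a curve and a three-dimensional cobordism is realised by a homomorphism. Some hypothesis on $\sigma$ is necessary: an automorphism that moves a root of unity is never a limit of cobordisms (Proposition \ref{prop: roots}).

The following two consequences make no reference to the completion.

\begin{cor}[Corollary \ref{cor: tqft}]
Let $Z$ be an oriented three-dimensional topological field theory with values in finite free modules over the ring of integers of an $\ell$-adic field, such that $Z(S^2)$ has rank one. For each $\sigma\in\Gamma$, the $\sigma$-twists of its mapping class group representations belong to another such theory. Moreover, for every $g$, the representation on $Z(X_g)$ extends continuously to $\pi_1^{\text{\'et}}(\M_g\otimes\Qcm,X_g)$.
\end{cor}

The theory $Z$ is not assumed to be unitary, or to come from a tensor category.

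\begin{cor}[Corollary \ref{cor: covers}]
Let $X$ be a connected smooth projective curve over $\Qb$, let $\sigma\in\Gcm$, and let $G$ be a finite group. There is a compact oriented 3-manifold $W$, running from $X(\C)$ to $(\sigma X)(\C)$, such that every $G$-cover of $X$ extends uniquely over $W$ and restricts at the other end to its Galois conjugate.
\end{cor}

The method starts from the observation that a critical level of a Morse function on a 3-manifold, of index one or two, is a nodal surface. The level on one side is its smoothing, and the level on the other side is its normalisation. So, in a finite quotient, a handle is a section of a covering of the moduli stack of nodal curves, and such sections have Galois conjugates. All but one of the relations in Juh\'asz's presentation of the cobordism category \cite{Juh18} survive conjugation. The exception is the cancellation of a 1-handle against a 2-handle. It fails by connected sum with a lens space, and this can be corrected by rescaling.

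The closest earlier construction is Furusho's Galois action on profinite knots \cite{Fur17}, which follows Kassel and Turaev's work on tangles \cite{KT98} and uses Drinfeld's action on braids. There too a correction factor has to be inverted. Corrections of this kind are familiar from the Kontsevich integral and the LMO invariant \cite{LM96,LMO98}. Theorem \ref{intro: inner} has precedents in the nilpotent setting: Le and Murakami \cite{LM96} showed that a change of associator alters the invariants of tangles only by a twist, and Garoufalidis and Levine \cite{GL05} realised automorphisms of nilpotent quotients of surface groups by homology cylinders. For closed 3-manifolds with prescribed finite quotients, see Sawin and Wood \cite{SW24}. The counting argument in Proposition \ref{prop: growth} is adapted from Etingof and Penneys \cite{EP24}.

Two questions are left open. I do not know whether every finite quotient is admissible, nor whether $\Qcm$ can be replaced by a smaller field containing $\Qab$.

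\subsection*{Overview and key points}
Section \ref{sec: definitions} introduces the modular operad of 3-manifolds, its finite quotients, and its presentation by handles. In Section \ref{sec: conjugation}, finite quotients and their handles are described in terms of moduli of curves, and their Galois conjugates are defined. Section \ref{sec: cancellation} measures the failure of handle cancellation and gives two criteria for admissibility. The Galois action is constructed in Section \ref{sec: action}. Section \ref{sec: inner} contains the proof of Theorem \ref{intro: inner} and its corollaries.

The involution on the colours of a modular operad plays a central part. Here it is orientation reversal, which is not algebraic, so the action must be constructed on the \emph{directed} modular operad, with inputs and outputs kept apart. But the involution can be recovered from the directed structure, because duals in a monoidal category are unique. Hence every $\Phi_\sigma$ commutes with complex conjugation up to an inner automorphism. This is the reason that CM fields appear.

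\section{Definitions and examples}\label{sec: definitions}

This section collects the topological input. A \emph{surface} is a closed oriented smooth 2-manifold, possibly empty or disconnected, and $\overline\Sigma$ is $\Sigma$ with the opposite orientation. Diffeomorphisms preserve orientation unless stated otherwise. Let $\Map$ be the symmetric monoidal groupoid of surfaces and isotopy classes of diffeomorphisms, and let $\Cob$ be the category of surfaces and oriented cobordisms. Mapping cylinders define a symmetric monoidal functor $\Map\to\Cob$.

\subsection{The modular operad of 3-manifolds}

Modular operads are understood as in \cite[Section~1]{Ray21}: they have an involutive set of colours, a unital multiplication, and a contraction.

\begin{defn}
The colours of the modular operad $\B$ are the connected surfaces, with involution $\Sigma\mapsto\overline\Sigma$. An element with ports coloured by $\Sigma_1,\dots,\Sigma_n$ is a compact connected oriented 3-manifold with boundary $\coprod_i\Sigma_i$, up to diffeomorphism relative to the boundary. Multiplication and contraction glue a boundary component $\Sigma$ to a boundary component $\overline\Sigma$. The units are the cylinders $\Sigma\times[0,1]$.
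\end{defn}

A connected cobordism $\Sigma\to\Sigma'$ is an element of $\B$ with boundary $\overline\Sigma\amalg\Sigma'$, and every cobordism is a disjoint union of connected ones.

\begin{defn}
A \emph{finite quotient} of $\B$ is a quotient modular operad with the same colours, and with finitely many elements for each colouring of the ports.
\end{defn}

Given a finite quotient, identify two cobordisms if their components can be matched so that corresponding components have the same boundary and the same image. The result is a full symmetric monoidal functor $q\colon\Cob\to F$ that is the identity on objects. I will refer to $q$, or to $F$, as the finite quotient. The finite set of connected morphisms $\Sigma\to\Sigma'$ is denoted by $F^\circ(\Sigma,\Sigma')$.

Conversely, suppose that a symmetric monoidal congruence on $\Cob$ is determined componentwise in this way, and has finitely many connected classes in each hom set. Then it comes from a finite quotient, since contractions, and the exchange of inputs with outputs, are given by composition with cylinders.

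\begin{ex}\label{ex: relations}
For a finite group $G$, let $\Bun_G(W)$ be the groupoid of principal $G$-covers of a space $W$, and let $P_G(W)$ be its set of isomorphism classes. For a cobordism $W\colon\Sigma\to\Sigma'$, let
\[R_G(W)\subset P_G(\Sigma)\times P_G(\Sigma')\]
be the image of $P_G(W)$. Covers with isomorphic restrictions can be glued. So $R_G$ is a symmetric monoidal functor to finite sets and relations, and defines a finite quotient.
\end{ex}

\begin{ex}\label{ex: spans}
A finer quotient records the restriction functor $\Bun_G(W)\to\Bun_G(\partial W)$. For connected $W$, each component of $\Bun_G(W)$ has automorphism group of order at most $|G|$. So it belongs to one of finitely many equivalence classes of connected groupoids over $\Bun_G(\partial W)$. Record whether each class occurs never, once, or more than once. Gluing is computed by homotopy fibre products, which distribute over components. Hence these data define a finite quotient.
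\end{ex}

\begin{ex}\label{ex: tqft}
A \emph{topological field theory} over a commutative ring $\Lambda$ is a symmetric monoidal functor $Z$ from $\Cob$ to finite free $\Lambda$-modules. Call it \emph{simple} if $Z(S^2)$ has rank one. When $\Lambda$ is finite, identifying connected cobordisms that have the same value gives a finite quotient.
\end{ex}

\subsection{Scalars}

\begin{defn}
A \emph{scalar} of $F$ is a family of elements $a_\Sigma\in F^\circ(\Sigma,\Sigma)$, indexed by connected surfaces, with the following property. If $f$ is a connected morphism, then the result $a\cdot f$ of composing $f$ with $a$ at one boundary component does not depend on the choice of component.
\end{defn}

Scalars form a commutative monoid. For example, connected sum with a closed connected 3-manifold $M$ defines a scalar $[M]$. Let $b\colon\emptyset\to S^2$ denote the ball.

\begin{lem}\label{lem: scalars}
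The map $a\mapsto a\cdot b$ is a bijection from the scalars of $F$ to $F^\circ(\emptyset,S^2)$. In particular there are finitely many scalars, each of the form $[M]$.
\end{lem}

\begin{proof}
Let $p\colon S^2\amalg\Sigma\to\Sigma$ be the cylinder with a ball removed. Then $p(b\amalg1)=1$, so $a_\Sigma=p((a\cdot b)\amalg1)$ and the map is injective. It is surjective because every connected manifold with boundary $S^2$ is a punctured closed manifold.
\end{proof}

\subsection{Handles}

Let $\gamma$ be an unoriented simple closed curve in a surface $\Sigma$. It may separate, or bound a disc. Let $\Sigma_\gamma$ be obtained by cutting along $\gamma$ and attaching two discs. The trace of this surgery can be read in either direction, as a 2-handle or a 1-handle:
\[k_\gamma\colon\Sigma\to\Sigma_\gamma,\qquad h_\gamma\colon\Sigma_\gamma\to\Sigma.\]
For any sphere $S$, there are also balls $b\colon\emptyset\to S$ and $e\colon S\to\emptyset$.

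\begin{defn}\label{defn: handles}
Let $\Map\to\mathsf C$ be a symmetric monoidal functor. A \emph{handle system} in $\mathsf C$ consists of morphisms $h_\gamma,k_\gamma,b,e$, with sources and targets as above, that satisfy the following conditions.
\begin{enumerate}[(H1)]
\item They are natural under diffeomorphisms, and on a disjoint union $h_\gamma$ and $k_\gamma$ are the identity on the components that do not meet $\gamma$.
\item If $\gamma$ and $\delta$ are disjoint, then $k_\delta k_\gamma=k_\gamma k_\delta$, $h_\delta h_\gamma=h_\gamma h_\delta$ and $k_\delta h_\gamma=h_\gamma k_\delta$.
\item If $\gamma$ bounds a disc, so that $\Sigma_\gamma\cong S\amalg\Sigma$, then $h_\gamma(b\amalg1)=1=(e\amalg1)k_\gamma$.
\end{enumerate}
If $\gamma$ and $\delta$ meet transversely in one point, then both $\Sigma_\gamma$ and $\Sigma_\delta$ are obtained by replacing a neighbourhood of $\gamma\cup\delta$ with a disc. This gives a mapping class $\varphi_{\gamma\delta}\colon\Sigma_\gamma\to\Sigma_\delta$. The handle system is \emph{cancellative} if, for all such pairs,
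\begin{enumerate}
\item[(H4)] $k_\delta h_\gamma=\varphi_{\gamma\delta}$.
\end{enumerate}
\end{defn}

\begin{thm}[{Juh\'asz \cite[Theorems 1.7 and 1.8]{Juh18}}]\label{thm: juhasz}
Symmetric monoidal extensions of $\Map\to\mathsf C$ to $\Cob$ correspond bijectively to cancellative handle systems in $\mathsf C$.
\end{thm}

In \cite{Juh18}, handles are indexed by framed attaching spheres. Relations (1), (2) and (5) of \cite[Definition~1.4]{Juh18} allow a 2-handle to be indexed by its unoriented attaching circle, and a 1-handle by its belt circle, subject to (H1). Relation (3) is (H2); for balls it follows from monoidality. Relation (4) is (H3) together with (H4).

\section{Conjugating a finite quotient}\label{sec: conjugation}

Fix a finite quotient $F$ and an element $\sigma\in\Gamma$. The goal of this section is to construct a conjugate category $\sigma F$, together with a handle system in it.

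Regard $\Qb$ as a subfield of $\C$. A \emph{curve} is a projective curve over $\Qb$, possibly empty or disconnected, and smooth unless it is called nodal. It is identified with its surface of complex points. The conjugate of a $\Qb$-scheme $X$ is written $\sigma X$, so that $\tau(\sigma X)=(\tau\sigma)X$.

\subsection{Coverings of moduli stacks}\label{ssec: coverings}

Let $\M$ be the moduli stack of all smooth curves, with no connectedness or stability condition. It is a smooth algebraic stack defined over $\Q$. By Teichm\"uller theory \cite{EE69}, the fundamental groupoid of its analytification is $\Map$. (In genus zero the fundamental group is trivial, and in genus one it is $\mathrm{SL}_2(\Z)$.)

By a \emph{covering} I mean a disjoint union of finite \'etale covers of connected components. The Riemann existence theorem \cite[Expos\'e~XII]{SGA1} identifies coverings of $\M^n_{\Qb}$ with functors from $\Map^n$ to sets whose orbits are finite. Such a functor $E$ therefore has a conjugate $\sigma E$, with bijections
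\begin{equation}\label{eq: fibres}
E(Y_1,\dots,Y_n)\longrightarrow(\sigma E)(\sigma Y_1,\dots,\sigma Y_n),\qquad x\longmapsto\sigma x,
\end{equation}
for all curves $Y_i$. These bijections carry orbits to orbits.

Apply this to the hom functor of $F$. Composition is a map of coverings over $\M^3$, disjoint union is a map of coverings over $\M^4$, and the identities form a section over the diagonal. The maps between powers of $\M$ that are involved are all defined over $\Q$. So the conjugate structure satisfies the same axioms, and defines a symmetric monoidal category $\sigma F$ whose objects are surfaces. Transporting identities along mapping classes gives a symmetric monoidal functor $\Map\to\sigma F$.

By construction, $f\mapsto\sigma f$ respects composition, disjoint union and connected components. It identifies the scalars of $F$ with those of $\sigma F$, and I use the same letter for both. The mapping classes in $F$ form the orbits of the identities, so $f$ is the image of a mapping class if and only if $\sigma f$ is.

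\subsection{Handles and nodal curves}\label{ssec: nodal}

The stack of all nodal curves is smooth, and its boundary is a normal crossings divisor. Let $\M^+$ be the open substack of curves with at most one node, and let $\D=\M^+\setminus\M$. There are morphisms
\[j\colon\M\times\M\hookrightarrow\M^+\times\M,\qquad\nu\colon\D\to\M^+\times\M,\]
defined over $\Q$, where $\nu$ sends a nodal curve to the pair consisting of itself and its normalisation.

Let $C$ be a point of $\D$, with smoothing $\Sigma$ and vanishing cycle $\gamma$. Its normalisation is $\Sigma_\gamma$. Since $\D$ is the stack of smooth curves with an unordered pair of points, its fundamental groupoid is the groupoid of pairs $(\Sigma,\gamma)$ and their mapping classes, modulo the Dehn twist about $\gamma$.

Recall the following consequence of Abhyankar's lemma \cite[Expos\'e~XIII]{SGA1}. In characteristic zero, the direct image of a covering of the complement of a smooth divisor restricts to a covering of the divisor. Its fibres are the invariants of the local monodromy. Its formation commutes with analytification, and with pullback along maps transverse to the divisor.

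So, if $E$ is a covering of $\M\times\M$, then $\nu^*j_*E$ is a covering of $\D$. Its fibre at $C$ consists of the elements of $E(\Sigma,\Sigma_\gamma)$ fixed by the Dehn twist. Its global sections are therefore the \emph{natural families}: families $x_\gamma\in E(\Sigma,\Sigma_\gamma)$ that are natural under diffeomorphisms of pairs $(\Sigma,\gamma)$. Since $\sigma(\nu^*j_*E)=\nu^*j_*(\sigma E)$, every natural family $x$ in $E$ has a conjugate natural family $x^\sigma$ in $\sigma E$.

In particular, the handles of $F$ have conjugates $h^\sigma$ and $k^\sigma$ in $\sigma F$. The balls are sections over the genus zero component of $\M$, and have conjugates $b^\sigma$ and $e^\sigma$.

\begin{prop}\label{prop: system}
The morphisms $h^\sigma,k^\sigma,b^\sigma,e^\sigma$ form a handle system in $\sigma F$. If $\gamma$ is a non-separating curve in a connected surface, then $k^\sigma_\gamma h^\sigma_\gamma=[S^1\times S^2]\cdot1$.
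\end{prop}

\begin{proof}
Naturality holds by construction. The rest of (H1) is an equality of sections over $\D\times\M$, and the last assertion is an equality of sections over components of $\D$. Both hold in $F$, so both hold in $\sigma F$.

For (H3), let $Y$ be a curve and $y\in Y$. Blow up $Y\times\mathbb A^1$ at $(y,0)$. The result is a family transverse to $\D$ and constant away from $0$, whose special fibre has normalisation $\PP^1\amalg Y$. Its vanishing cycle bounds a small disc around $y$, and the identification of nearby fibres with $Y$ is the one used in (H3). So (H3) in $F$ is a pair of equalities between germs of sections for this family. Their conjugates are (H3) in $\sigma F$ for $(\sigma Y,\sigma y)$. Every pointed surface is diffeomorphic to such a pair.

For (H2), let $C$ be a curve with two nodes. Choose a smooth chart $T$ for the stack of nodal curves, with family $\X$ and with a $\Qb$-point $0$ over $C$. Near $0$, choose \'etale coordinates $t_1,t_2,\dots$ such that node $i$ persists along $t_i=0$, for $i=1,2$. For $I\subset\{1,2\}$, setting $t_i=0$ for $i\in I$ defines an endomorphism $p_I$ of the henselisation of $T$ at $0$. Let $\X_I$ be the normalisation of $p_I^*\X$ along the nodes in $I$. After replacing $T$ with an \'etale neighbourhood of $0$, all four families are defined over $T$. They are smooth over $U=\{t_1t_2\neq0\}$.

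Intersect $U$ with a small polydisc about $0$. Over this set, the fibre of $\X_\emptyset$ is a surface $\Sigma$ with disjoint vanishing cycles $\gamma_1,\gamma_2$, and the fibre of $\X_I$ is its surgery $\Sigma_I$ along the $\gamma_i$ with $i\in I$. The monodromy is generated by the two Dehn twists. By (H1), these fix each of the eight handles between $\Sigma_I$ and $\Sigma_{I\cup\{i\}}$ in $F$. So the handles define sections of the corresponding coverings over the punctured polydisc.

Analytically and \'etale locally alike, the local components of a finite cover of $U$ correspond to the points above $0$ in its normalisation over $T$. Hence, after passing to a further \'etale neighbourhood, the eight sections are algebraic and defined on $U$. We may assume that $U$, and the two loci $D_i\subset T$ where $t_i$ is the only one of $t_1,t_2$ to vanish, are connected. Then the sections satisfy the equations (H2) on all of $U$.

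For $i\notin I$, the pair $(\X_I,\X_{I\cup\{i\}})$ defines a map $U\cup D_i\to\M^+\times\M$. This map is transverse to the boundary, and its restriction to $D_i$ factors through $\nu$. The germs along $D_i$ of the two corresponding sections agree with the pullbacks of $k$ and $h$ near $0$, and hence on all of $D_i$.

Now conjugate by $\sigma$. We obtain eight sections over $\sigma U$ that satisfy (H2), and whose germs along the $\sigma D_i$ are the pullbacks of $k^\sigma$ and $h^\sigma$. Evaluating near $\sigma0$ gives (H2) in $\sigma F$ for the vanishing cycles of $\sigma C$. Every surface with two disjoint simple closed curves arises in this way, up to diffeomorphism.
\end{proof}

The next lemma says that each conjugate handle comes from an ordinary handle, attached along a different curve. Fix $N\geq1$, and let $A_\gamma\subset H^1(\Sigma;\Z/N)$ be the subgroup of classes that vanish on $\gamma$.

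\begin{lem}\label{lem: orbit}
Let $X,Y$ be curves, let $\gamma\subset X$ be a simple closed curve, and let $\psi\colon X_\gamma\to Y$ be a diffeomorphism. There are a simple closed curve $\gamma'\subset\sigma X$ of the same topological type, and a diffeomorphism $\psi'\colon(\sigma X)_{\gamma'}\to\sigma Y$, such that
\[\sigma(\psi k_\gamma)=\psi'k^\sigma_{\gamma'},\qquad\sigma(h_\gamma\psi^{-1})=h^\sigma_{\gamma'}\psi'^{-1},\qquad\sigma A_\gamma=A_{\gamma'}.\]
Conversely, every pair $(\gamma',\psi')$ is related in this way to some $(\gamma,\psi)$.
\end{lem}

\begin{proof}
Let $E(X,Y)$ be the product of $F(X,Y)$, $F(Y,X)$ and the set of subgroups of $H^1(X;\Z/N)$. The last factor is a covering defined over $\Q$, by \'etale cohomology. The triple $x=(k,h,A)$ is a natural family in $E$. Since $A_\gamma$ is the subgroup fixed by the local monodromy, $x^\sigma=(k^\sigma,h^\sigma,A)$.

A topological type of $(\Sigma,\gamma)$ is a connected component of $\D$, and each component is defined over $\Q$. Over that component, $x$ is a section of $\nu^*j_*O$ for a unique connected subcovering $O\subset E$. The fibres of $O$ consist of the triples $(\psi k_\gamma,h_\gamma\psi^{-1},A_\gamma)$ of the given type. Then $\sigma O$ is the corresponding subcovering for $x^\sigma$, which is the assertion.
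\end{proof}

\section{The problem of cancellation}\label{sec: cancellation}

Two curves that meet once cannot be pinched simultaneously. So relation (H4) does not take place near any nodal curve, and there is no reason for conjugation to preserve it. However, its failure is measured by a single scalar.

\begin{lem}\label{lem: defect}
There is a unique scalar $s_\sigma=s_\sigma(F)$ such that
\[k^\sigma_\delta h^\sigma_\gamma=s_\sigma\cdot\varphi_{\gamma\delta}\]
in $\sigma F$, whenever $\gamma$ and $\delta$ meet transversely in one point of a connected surface. For every $N\geq2$, there is a lens space $L$ with $|\pi_1L|$ finite and prime to $N$ such that $s_\sigma$ is the scalar $[L]$ of $F$.
\end{lem}

Here $S^3$ counts as a lens space.

\begin{proof}
First suppose that the surface is a torus. By Lemma \ref{lem: scalars}, transported to $\sigma F$, there is a unique scalar $s_\sigma$ with $k^\sigma_\delta h^\sigma_\gamma b^\sigma=s_\sigma\cdot b^\sigma$. All such configurations in a torus are diffeomorphic, so $s_\sigma$ is independent of choices.

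In general, let $\eta$ be the boundary of a neighbourhood of $\gamma\cup\delta$. Then $\Sigma_\eta$ is the disjoint union of a torus containing $\gamma\cup\delta$ and a surface $\Sigma'$. The curve $\eta$ bounds a disc in both $\Sigma_\gamma$ and $\Sigma_\delta$. By (H3), $h^\sigma_\eta(b^\sigma\amalg1)$ is the canonical identification of $\Sigma'$ with either of them. By (H1) and (H2),
\[k^\sigma_\delta h^\sigma_\gamma\,h^\sigma_\eta(b^\sigma\amalg1)=h^\sigma_\eta\bigl((k^\sigma_\delta h^\sigma_\gamma b^\sigma)\amalg1\bigr)=s_\sigma\cdot h^\sigma_\eta(b^\sigma\amalg1).\]
This proves the first statement.

For the second, take $X=X_1$ and $Y=\PP^1$, and let $\gamma',\delta'\subset\sigma X$ meet once. Lemma \ref{lem: orbit} provides non-separating curves $\gamma,\delta\subset X$ such that $\sigma(k_\delta h_\gamma b)=s_\sigma\cdot b^\sigma$, and such that $\sigma$ carries $A_\gamma\cap A_\delta$ to $A_{\gamma'}\cap A_{\delta'}=0$. Now $k_\delta h_\gamma b$ is the punctured closed manifold $L$ with Heegaard diagram $(X,\gamma,\delta)$, and $H^1(L;\Z/N)=A_\gamma\cap A_\delta$. So $s_\sigma=[L]$, and the cyclic group $\pi_1L$ has finite order prime to $N$.
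\end{proof}

\begin{defn}\label{defn: admissible}
A finite quotient is \emph{admissible} if its \emph{defects} $s_\sigma$ are invertible for all $\sigma\in\Gamma$.
\end{defn}

Lemma \ref{lem: defect} immediately gives a topological criterion.

\begin{cor}\label{cor: lens}
Suppose that, for some $N\geq2$, the scalar $[L]$ is invertible in $F$ for every lens space $L$ of order prime to $N$. Then $F$ is admissible.
\end{cor}

\begin{ex}
The quotients of Examples \ref{ex: relations} and \ref{ex: spans} are admissible, since a lens space of order prime to $|G|$ has only the trivial $G$-cover.
\end{ex}

For field theories there is a criterion that requires no knowledge of the invariants of lens spaces. As in \cite{EP24}, the point is that a failure of invertibility forces factorial growth.

\begin{prop}\label{prop: growth}
Let $Z$ be a simple topological field theory over a finite local ring $\Lambda$, and let $d_g$ be the rank of $Z(X_g)$. If $d_g<2^gg!$ for some $g$, then the finite quotient defined by $Z$ is admissible.
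\end{prop}

\begin{proof}
The vector $Z(b)$ is the unit of the rank one algebra $Z(S^2)$, so it is a basis. By the proof of Lemma \ref{lem: scalars}, each scalar acts as an element of $\Lambda$. Since $\Lambda$ is finite, the scalar is invertible exactly when this element is a unit. The value $u$ of $[S^1\times S^2]$ is a unit, because $u\,Z(S^3)=Z(S^1\times S^2)=1$.

Suppose that $s_\sigma$ lies in the maximal ideal $\mathfrak m$. By (\ref{eq: fibres}), the reduction of $Z$ modulo $\mathfrak m$ induces a functor $Z'$ from $\sigma F$ to vector spaces, with the same dimensions $d_g$.

Present the surface $\Sigma$ of genus $g\geq1$ as a $4g$-gon with opposite sides identified. The segments joining midpoints of opposite sides are non-separating simple closed curves $\gamma_1,\dots,\gamma_{2g}$, and any two of them meet transversely in one point. By Proposition \ref{prop: system} and Lemma \ref{lem: defect}, the map $Z'(k^\sigma_{\gamma_i}h^\sigma_{\gamma_j})$ is multiplication by $u$ if $i=j$, and is zero otherwise. Hence the composite
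\[\bigoplus_jZ'(\Sigma_{\gamma_j})\longrightarrow Z'(\Sigma)\longrightarrow\bigoplus_iZ'(\Sigma_{\gamma_i})\]
is invertible. So $d_g\geq2g\,d_{g-1}$ for all $g\geq1$. Since $d_0=1$, this contradicts the hypothesis.
\end{proof}

\section{The Galois action}\label{sec: action}

\subsection{Conjugates of admissible quotients}

Let $q\colon\Cob\to F$ be admissible, and let $s=s_\sigma(F)$. Consider the morphisms
\begin{equation}\label{eq: rescale}
s^{-1}\cdot h^\sigma,\qquad k^\sigma,\qquad s\cdot b^\sigma,\qquad e^\sigma
\end{equation}
of $\sigma F$, where $s^{-1}$ is applied to the component containing the handle. They satisfy (H1). They satisfy (H2), since corresponding components on the two sides contain the same number of 1-handles. The factors cancel in (H3), and (H4) holds by Lemma \ref{lem: defect}. So Theorem \ref{thm: juhasz} gives a symmetric monoidal functor
\[\sigma q\colon\Cob\longrightarrow\sigma F.\]
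It respects connected components, because the generators do.

\begin{prop}\label{prop: conjugate}
The functor $\sigma q$ is an admissible finite quotient, and $\tau(\sigma q)=(\tau\sigma)q$ for all $\tau\in\Gamma$.
\end{prop}

\begin{proof}
To see that $\sigma q$ is a finite quotient, it remains to show that it is full. Every morphism of $F$ between curves is a composite of mapping classes, handles and balls, and all the intermediate surfaces may be taken to be curves. By Lemma \ref{lem: orbit}, $\sigma F$ is therefore generated by mapping classes and by $h^\sigma,k^\sigma,b^\sigma,e^\sigma$. So it is enough to show that $s_\Sigma$ lies in the image of $\sigma q$, for every connected $\Sigma$.

Choose a cancelling pair on a curve of genus one greater than that of $\Sigma$. In $F$, the composite of its two handles is a mapping class. By Lemma \ref{lem: orbit}, some composite $k^\sigma_{\delta'}h^\sigma_{\gamma'}$ is then a mapping class in $\sigma F$, between surfaces diffeomorphic to $\Sigma$. The image of $\sigma q$ contains $s^{-1}\cdot k^\sigma_{\delta'}h^\sigma_{\gamma'}$, and hence contains $s^{-1}_\Sigma$. Since $s$ has finite order, it contains $s_\Sigma$.

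The $\tau$-conjugate of the system (\ref{eq: rescale}) is $(s^{-1}\cdot h^{\tau\sigma},k^{\tau\sigma},s\cdot b^{\tau\sigma},e^{\tau\sigma})$. Its defect is $s^{-1}s_{\tau\sigma}(F)$, which is invertible. Rescaling by this defect gives the system (\ref{eq: rescale}) for $\tau\sigma$.
\end{proof}

All these constructions are natural for maps $F\to F'$ of finite quotients. The common refinement of two admissible quotients is admissible: its finite monoid of scalars embeds in the product of theirs, so a scalar whose two images have finite order is invertible. Thus the admissible quotients form a directed set, on which $\Gamma$ acts by order-preserving bijections.

\subsection{The completion}

\begin{defn}
The objects of $\hCob$ are the finite disjoint unions of the curves $X_g$. Its connected morphisms form the profinite sets
\[\hCob{}^\circ(X,Y)=\varprojlim_FF^\circ(X,Y),\]
where $F$ runs over the admissible finite quotients. A general morphism is a finite disjoint union of connected ones.
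\end{defn}

This is a compact closed category in which the actual cobordisms are dense. Each $\Aut(X_g)$ is the group of units of the profinite monoid $\hCob{}^\circ(X_g,X_g)$, and so is a profinite group that receives a map from $\hMod_g$. An admissible quotient $q$ extends continuously to $\hCob$, and the extension is also denoted by $q$.

The objects of $\hCob$ are defined over $\Q$, so $\sigma X=X$ for each of them. By Proposition \ref{prop: conjugate}, the equations
\begin{equation}\label{eq: action}
(\sigma q)(\Phi_\sigma w)=\sigma(q(w)),\qquad\text{for all admissible }q,
\end{equation}
define a continuous symmetric monoidal automorphism $\Phi_\sigma$ of $\hCob$, and $\Phi_\tau\Phi_\sigma=\Phi_{\tau\sigma}$. Symmetric monoidal functors preserve traces. So $\Phi_\sigma$ also respects the contraction of an input with an output, and is an automorphism of the directed modular operad of connected profinite cobordisms.

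\begin{lem}\label{lem: continuity}
For every actual cobordism $W$, the map $\sigma\mapsto\Phi_\sigma W$ is continuous.
\end{lem}

\begin{proof}
Since each $\Phi_\tau$ is continuous, it is enough to prove continuity at the identity. Fix an admissible $q$. By (\ref{eq: action}), $q(\Phi_\sigma^{-1}W)=q(W)$ if and only if $(\sigma q)(W)=\sigma(q(W))$. We show that this holds for $\sigma$ in an open subgroup, and may assume that $W$ is a generator.

Let $W=\psi k_\gamma\colon X\to Y$. Its orbit $O$ is a finite covering of a stack of finite type. So $O$, the section $k$ of $\nu^*j_*O$, and the points of $O$ above $(X,Y)$ are all defined over a number field. If $\sigma$ fixes this field, the descent isomorphism $O\cong\sigma O$ carries $k$ to $k^\sigma$, and is given by (\ref{eq: fibres}) above $(X,Y)$. Hence $\sigma(\psi k_\gamma)=\psi k^\sigma_\gamma$.

The same argument applies to 1-handles, balls and mapping classes. Applying it to a cancelling pair on $X_1$ shows that $s_\sigma=1$ on an open subgroup, where the rescaling (\ref{eq: rescale}) therefore has no effect.
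\end{proof}

The group $\Gamma$ acts on each $P_G(X_g)$ by conjugating covers.

\begin{lem}\label{lem: covers}
For every morphism $w$ of $\hCob$ and every finite group $G$,
\[R_G(\Phi_\sigma w)=(\sigma\times\sigma)R_G(w).\]
\end{lem}

\begin{proof}
Let $q\colon\Cob\to F$ be the quotient defined by $R_G$. The sets $P_G(X)$ form a covering of $\M$ that is defined over $\Q$. So conjugation of covers identifies the connected morphisms of $\sigma F$ with relations between these sets, compatibly with mapping classes. By (\ref{eq: action}), we must show that $\sigma q$ is then identified with $R_G$.

The trace of a surgery deformation retracts onto the nodal surface $C$. So $R_G(k_\gamma)$ consists of the pairs of covers of $\Sigma$ and $\Sigma_\gamma$ that are pulled back from a common cover of $C$. The pullback to $\Sigma_\gamma$ is restriction to the normalisation. The pullback to $\Sigma$ is obtained by extending the cover, uniquely, over a henselian smoothing of $C$ and restricting to the geometric generic fibre \cite[Expos\'e~X]{SGA1}. Both operations commute with conjugation. Hence $k^\sigma$ is identified with $R_G(k)$, and likewise for $h$ and the balls. The defect is then trivial, and Theorem \ref{thm: juhasz} completes the proof.
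\end{proof}

The rational point $X_g$ defines an action $\phi\mapsto{}^\sigma\phi$ of $\Gamma$ on the group $\hMod_g=\pi_1^{\text{\'et}}(\M_g\otimes\Qb,X_g)$.

\begin{thm}\label{thm: action}
The automorphisms $\Phi_\sigma$ define a faithful action of $\Gamma$ on $\hCob$, and $\Phi_\sigma(\phi)={}^\sigma\phi$ for all $\phi\in\hMod_g$.
\end{thm}

\begin{proof}
The action on $\hMod_g$ is characterised by the equation $\sigma(\phi x)={}^\sigma\phi\,(\sigma x)$, for $x$ in the fibre at $X_g$ of any finite covering of $\M_g$. Apply this to the identity morphism in the covering $Y\mapsto F^\circ(X_g,Y)$. It gives $\sigma(q(\phi))=(\sigma q)({}^\sigma\phi)$, and so $\Phi_\sigma(\phi)={}^\sigma\phi$.

Now suppose that $\Phi_\sigma$ is the identity, and let $\pi$ be the profinite fundamental group of $X_3(\C)$. By Lemma \ref{lem: covers}, the actions of $\sigma$ and $\Mod_3$ on every $P_G(X_3)$ commute. An automorphism of $\pi$ that acts trivially on all these sets is inner on each finite characteristic quotient, and hence is inner by compactness. So the image of $\sigma$ in $\Out(\pi)$ centralises $\Mod_3$.

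We now use two theorems of Hoshi and Mochizuki. For a closed surface of genus at least three, the centraliser of the mapping class group in $\Out(\pi)$ is trivial \cite[Theorem~D]{HM12}. For a hyperbolic curve over a number field, the outer Galois action on $\pi$ is faithful \cite[Theorem~C]{HM11}. Hence $\sigma=1$.
\end{proof}

\section{Galois automorphisms as cobordisms}\label{sec: inner}

The goal of this section is to prove Theorem \ref{intro: inner}. Let $c\in\Gamma$ be complex conjugation. The first step is to write $\Phi_c$ as a composite of two contravariant involutions, each of which commutes with every $\Phi_\sigma$ up to an inner automorphism.

A family $J=(J_g)\in\prod_g\Aut(X_g)$ is always extended to all objects by disjoint union. \emph{Conjugation by $J$} sends $w\colon X\to Y$ to $J_YwJ_X^{-1}$, which is abbreviated to $JwJ^{-1}$.

\subsection{Two dualities}

Since $X_g$ is defined over $\Q$, complex conjugation gives an orientation-reversing involution $\iota$ of $X_g(\C)$. Let $\epsilon_g\colon X_g\amalg X_g\to\emptyset$ be the cylinder with ends parametrised by the identity and $\iota$. This is a unit of $\B$, and it is a symmetric perfect pairing. So every morphism $w\colon X\to Y$ of $\hCob$ has a \emph{transpose} $w^\vee\colon Y\to X$, characterised by
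\begin{equation}\label{eq: transpose}
\epsilon_Y(w\amalg1)=\epsilon_X(1\amalg w^\vee).
\end{equation}
Transposition is a continuous contravariant involution, and it fixes scalars.

The automorphism $c$ is continuous on complex points, and reverses the orientation of curves. Hence $cF(\Sigma,\Sigma')=F(\overline\Sigma,\overline{\Sigma'})$, the conjugate handles are the mirror images of handles, and $s_c=1$. By (\ref{eq: action}), $\Phi_c$ takes an actual cobordism to its mirror image, with boundary parametrised using $\iota$. Define
\[w^\dagger=(\Phi_cw)^\vee.\]
For an actual cobordism, this reverses the orientation and exchanges the two ends. So $\dagger$ is a continuous contravariant involution, and
\[\phi^\dagger=\phi^{-1}\ \ (\phi\in\hMod_g),\qquad(\psi k_\gamma)^\dagger=h_\gamma\psi^{-1},\qquad e^\dagger=b.\]

\begin{lem}\label{lem: dagger}
For each $\sigma\in\Gamma$, there is an invertible scalar $t$ of $\hCob$ such that the family $T_g=t^{1-g}$ satisfies
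\[\Phi_\sigma(w^\dagger)=T^{-1}\Phi_\sigma(w)^\dagger\,T\qquad\text{for all }w.\]
\end{lem}

\begin{proof}
Let $t$ be the scalar whose image in $\sigma F$ is $s_\sigma(F)$, for every admissible $F$. Put $\Psi(w)=\Phi_\sigma(w^\dagger)^\dagger$. Then $\Psi$ is a continuous symmetric monoidal functor, and we compare it with $\Phi_\sigma$ on generators. By Theorem \ref{thm: action}, they agree on mapping classes.

Let $W=\psi k_\gamma$ be a connected 2-handle. By Lemma \ref{lem: orbit}, (\ref{eq: rescale}) and (\ref{eq: action}), for each admissible $q$ there is an actual 2-handle $W'$ with
\[(\sigma q)(\Phi_\sigma W)=(\sigma q)(W'),\qquad(\sigma q)(\Phi_\sigma(W^\dagger))=s_\sigma\cdot(\sigma q)(W'^\dagger).\]
Since $\dagger$ is continuous, it follows that $\Phi_\sigma(W^\dagger)=t\cdot\Phi_\sigma(W)^\dagger$. Also $\Phi_\sigma(b)=t^{-1}\cdot b$ and $\Phi_\sigma(e)=e$, by (\ref{eq: rescale}). Therefore $\Psi$ differs from $\Phi_\sigma$ by the scalars
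\[t,\qquad t^{-1},\qquad t^\dagger,\qquad(t^\dagger)^{-1}\]
on $b$, on 1-handles, on 2-handles and on $e$, respectively. Applying both functors to (H4) gives $t^\dagger=t$.

In each case, the exponent of $t$ is half the increase in Euler characteristic from source to target. So $\Psi(w)=T\Phi_\sigma(w)T^{-1}$ on generators, and hence on all morphisms by continuity. Replacing $w$ with $w^\dagger$ gives the lemma.
\end{proof}

\begin{lem}\label{lem: transpose}
For each $\sigma\in\Gamma$, there is a family $K\in\prod_g\Aut(X_g)$ such that
\[\Phi_\sigma(w^\vee)=K^{-1}\Phi_\sigma(w)^\vee K\qquad\text{for all }w,\]
and such that $R_G(K_g)$ is the graph of $c\sigma c\sigma^{-1}$, for all $G$ and $g$.
\end{lem}

\begin{proof}
Since $\Phi_\sigma$ is monoidal, $\Phi_\sigma(\epsilon_g)$ is a perfect pairing. So it equals $\epsilon_g(1\amalg K_g)$ for a unique invertible $K_g$. Applying $\Phi_\sigma$ to (\ref{eq: transpose}) gives
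\[\epsilon_Y(\Phi_\sigma(w)\amalg K_Y)=\epsilon_X(1\amalg K_X\Phi_\sigma(w^\vee)).\]
The left hand side is $\epsilon_X(1\amalg\Phi_\sigma(w)^\vee K_Y)$, and the first statement follows.

The relation $R_G(\epsilon_g)$ consists of the pairs $(\alpha,c\alpha)$. By Lemma \ref{lem: covers}, $R_G(\Phi_\sigma\epsilon_g)$ consists of the pairs $(\alpha,\sigma c\sigma^{-1}\alpha)$. The relation $R_G(K_g)$ is invertible, so it is a bijection, and it must send $\sigma c\sigma^{-1}\alpha$ to $c\alpha$. Hence it is $c\sigma c\sigma^{-1}$.
\end{proof}

\subsection{Inner automorphisms}

\begin{thm}\label{thm: inner}
There is a continuous homomorphism $\Gcm\to\prod_g\Aut(X_g)$, written $\sigma\mapsto J_\sigma=(J_{\sigma,g})$, such that
\begin{enumerate}[(i)]
\item $\Phi_\sigma$ is conjugation by $J_\sigma$;
\item $R_G(J_{\sigma,g})$ is the graph of $\sigma$, for all $G$ and $g$.
\end{enumerate}
The formula $(\phi,\sigma)\mapsto\phi J_{\sigma,g}$ defines a continuous homomorphism
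\[\pi_1^{\text{\'et}}(\M_g\otimes\Qcm,X_g)=\hMod_g\rtimes\Gcm\longrightarrow\Aut(X_g),\]
which is injective on $\Gcm$ when $g\geq2$.
\end{thm}

\begin{proof}
Let $\mathcal J\subset\Gamma\times\prod_g\Aut(X_g)$ be the subgroup of pairs $(\sigma,J)$ that satisfy (i) and (ii). Condition (i) can be tested on actual cobordisms. So $\mathcal J$ is closed by Lemma \ref{lem: continuity}, and is a profinite group.

Let $\sigma\in\Gamma$ be arbitrary, and take $T$ and $K$ from Lemmas \ref{lem: dagger} and \ref{lem: transpose}. Since $\Phi_cw=(w^\dagger)^\vee$,
\[\Phi_\sigma\Phi_c(w)=K^{-1}\Phi_\sigma(w^\dagger)^\vee K=K^{-1}T\;\Phi_c\Phi_\sigma(w)\;T^{-1}K.\]
So $\Phi_{c\sigma c\sigma^{-1}}$ is conjugation by $T^{-1}K$. Connected sum does not change $R_G$, so $R_G(T_g)$ is the identity. Hence $(c\sigma c\sigma^{-1},T^{-1}K)$ belongs to $\mathcal J$.

The closed subgroup generated by the elements $c\sigma c\sigma^{-1}$ is also generated by all products of two conjugates of $c$. Its fixed field is the largest subfield of $\Qb$ on which all complex conjugations agree, and this is $\Qcm$. So the image of $\mathcal J\to\Gamma$ contains $\Gcm$.

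Since $\Qcm$ contains all roots of unity, $\Gcm$ has cohomological dimension at most one, and is therefore a projective profinite group \cite[II.3.3 and I.5.9]{Ser97}. Hence its inclusion in $\Gamma$ lifts to a continuous homomorphism $\Gcm\to\mathcal J$. This defines $J_\sigma$.

By (i) and Theorem \ref{thm: action}, $J_{\sigma,g}\,\phi\,J_{\sigma,g}^{-1}={}^\sigma\phi$ in $\Aut(X_g)$, which gives the homomorphism on the semidirect product. Finally, if $J_{\sigma,g}=1$, then by (ii) $\sigma$ acts trivially on every $P_G(X_g)$. For $g\geq2$, this implies $\sigma=1$ by \cite[Theorem~C]{HM11}, as in the proof of Theorem \ref{thm: action}.
\end{proof}

In particular, the action on closed profinite 3-manifolds factors through $\Gal(\Qcm/\Q)$. In the other direction, the cyclotomic character $\chi\colon\Gamma\to\widehat\Z^\times$ gives an obstruction.

\begin{prop}\label{prop: roots}
Let $g\geq1$ and $\sigma\in\Gamma$. If some $J\in\Aut(X_g)$ acts as $\sigma$ on every $P_G(X_g)$, then $\chi(\sigma)=1$. If $\Phi_\sigma$ is inner, then $\chi(\sigma)$ is a square.
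\end{prop}

\begin{proof}
Let $J\in\Aut(X_g)$ and $N\geq1$. There is an actual cobordism $W$ with $R_{\Z/N}(W)=R_{\Z/N}(J)$. The cup product of two classes in $H^1(W;\Z/N)$ vanishes on $[\partial W]$. So $J$ acts on $H^1(X_g;\Z/N)$ by a linear automorphism that preserves the intersection form. On the other hand, $\sigma$ multiplies this form by $\chi(\sigma)^{-1}$. This proves the first statement.

If $\Phi_\sigma$ is conjugation by a family $J$, then by Lemma \ref{lem: covers} the automorphism $J_1^{-1}\sigma$ of $H^1(X_1;\Z/N)$ centralises $\mathrm{SL}_2(\Z/N)$. It is therefore scalar, and its determinant $\chi(\sigma)^{-1}$ is a square modulo every $N$.
\end{proof}

\subsection{Field theories and covers}

\begin{cor}\label{cor: tqft}
Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_\ell$, and let $Z$ be a simple topological field theory over $\mathcal O$. Write $\rho_g$ for the representation of $\hMod_g$ on $Z(X_g)$.
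\begin{enumerate}[(i)]
\item For each $\sigma\in\Gamma$, there is a simple topological field theory $Z^\sigma$ over $\mathcal O$ whose mapping class group representations are $\phi\mapsto\rho_g({}^\sigma\phi)$.
\item If $\sigma\in\Gcm$, then $Z^\sigma$ is monoidally isomorphic to $Z$.
\item Every $\rho_g$ extends to a continuous representation of $\pi_1^{\text{\'et}}(\M_g\otimes\Qcm,X_g)$.
\end{enumerate}
\end{cor}

\begin{proof}
The rank $d_g$ of $Z(X_g)$ equals $Z(X_g\times S^1)$. Cutting $X_g$ into two discs and $g$ two-holed tori expresses this as $\lambda(H^gv)$, for a fixed endomorphism $H$ of $Z(S^1\times S^1)$, a vector $v$ and a linear form $\lambda$. After choosing an embedding of rings $\mathcal O\to\C$, we see that $d_g$ grows at most exponentially.

By Proposition \ref{prop: growth}, the reduction of $Z$ modulo each power of the maximal ideal is admissible. So $Z$ extends continuously to $\hCob$. Let $Z^\sigma$ be the restriction of $Z\circ\Phi_\sigma$ to actual cobordisms. Then (i) follows from Theorem \ref{thm: action}. By Theorem \ref{thm: inner}, the maps $Z(J_{\sigma,g})$ give the isomorphism in (ii) and the extension in (iii).
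\end{proof}

\begin{ex}
Dijkgraaf--Witten theory for a finite group $G$ satisfies the hypotheses when $\ell$ does not divide $|G|$. A Turaev--Viro state sum \cite{TV92} involves only finitely many algebraic numbers, and its state spaces are images of idempotents. So it satisfies the hypotheses at all but finitely many primes.
\end{ex}

\begin{cor}\label{cor: covers}
Let $X$ be a connected curve, let $\sigma\in\Gcm$, and let $G$ be a finite group. There is a connected cobordism $W\colon X\to\sigma X$ such that both restriction functors
\[\Bun_G(X)\longleftarrow\Bun_G(W)\longrightarrow\Bun_G(\sigma X)\]
are equivalences, and the induced bijection $P_G(X)\to P_G(\sigma X)$ is $\alpha\mapsto\sigma\alpha$.
\end{cor}

\begin{proof}
First let $X=X_g$. Choose actual cobordisms $W$ and $W'$ with the same images as $J_{\sigma,g}$ and $J_{\sigma,g}^{-1}$ in the quotient of Example \ref{ex: spans}. Then $WW'$ and $W'W$ have the same image as the cylinder. Every class occurs at most once for the cylinder, so the spans of groupoids defined by $W$ and $W'$ are mutually inverse. The legs of an invertible span are equivalences (see, for example, \cite{Hau18}). The induced bijection is $\sigma$ by Theorem \ref{thm: inner}(ii).

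In general, choose a diffeomorphism $\psi\colon X_g\to X$. It is a path in the \'etale fundamental groupoid of $\M_g$, and its conjugate is an \'etale path from $X_g$ to $\sigma X$ that acts on covers as $\sigma\psi\sigma^{-1}$. Some diffeomorphism $\psi'\colon X_g\to\sigma X$ has the same action on $P_G$. Then $\psi'W\psi^{-1}$ has the required properties.
\end{proof}

\begin{rmk}
If $X$ is defined over $\Qcm$, then $\sigma X=X$, and $W$ can be contracted to a closed 3-manifold $M$. The groupoid $\Bun_G(M)$ is the fixed groupoid of an equivalence that induces $\sigma$ on $P_G(X)$. So $|\Hom(\pi_1M,G)|/|G|$ is the number of $G$-covers of $X$ whose isomorphism class is fixed by $\sigma$.
\end{rmk}

\end{document}
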